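\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic,algorithm}

\newcommand{\ket}[1]{\left\vert{#1}\right\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{result}{Result}
\floatname{algorithm}{Strategy}

\title{\bf Loss Tolerance with a Graph Code of Logarithmic Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graph codes are constructed on which a logical qubit can be measured exactly, in any basis, by destructive single-qubit measurements. They tolerate every loss rate $p_L<1/2$, even when a loss is discovered only at measurement. An effective loss probability $\eps$ costs $O(\log(1/\eps)/(1-2p_L)^2)$ physical qubits. This order is shown to be optimal, both as $\eps\to0$ and as $p_L\to1/2$, whereas tree codes need $\Omega(\log^2(1/\eps))$ qubits. When many logical qubits share a block, each measured in its own basis, the overhead per logical qubit is constant. Wide one-way computations can therefore be run at constant overhead at any loss rate below $50\%$. All bounds are analytic. The gain is in the scaling, and the constants are large.
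\end{abstract}

\section{Introduction}

A one-way quantum computer \cite{RB} consumes a graph state by single-qubit measurements. With photons, a missing qubit is usually noticed only when its measurement gives no click, after the basis has been chosen. Herrera-Mart\'i and Rudolph \cite{HR} called this \emph{non-preannounced} loss. They showed that the concatenated five qubit ring protects logical Pauli measurements against such loss up to a rate of about $23\%$, and they relied on magic states for universality.

The best possible threshold is $50\%$. It is reached by the tree codes of Varnava et al.\ \cite{VBR}, for which numerical optimisation gives a size polylogarithmic in $1/\eps$, where $\eps$ is the effective loss probability. Trees allow any equatorial measurement, but the angle acquires a random sign that must be repaired by further computation. Bell et al.\ \cite{BPP} optimised small graph codes, and modular constructions made from them, for Pauli and arbitrary bases. Their arbitrary measurements have the same by-product. Mackeprang et al.\ \cite{MSH} proved a $50\%$ threshold for localising a surface code qubit on a constant number of qubits, given the loss pattern. There are also codes of constant rate and linear distance with addressable transversal rotations \cite{LWC,Mei}, but each is built for one fixed rational multiple of $\pi$. To our knowledge, the optimal overhead for arbitrary logical measurements has not been determined at any nonzero loss rate.

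We determine it up to a constant factor. Write $p_L$ for the physical loss rate and $\Delta=1-2p_L$. We construct a graph code that stores $k$ logical qubits in
\begin{equation}
Q=O\!\left(\frac{k+\log(2k)\,\log(1/\eps)}{\Delta^2}\right)
\label{main}
\end{equation}
physical qubits. Each logical qubit can be measured in any basis, chosen after the encoding. The measurement is exact, with no random sign, except for a flagged failure of probability at most $\eps$ for the whole block. No magic states are supplied. For $k=1$ we prove a matching lower bound.

Several ingredients are borrowed. Our outer code adapts the use of algebraic geometry codes in oblivious transfer combiners \cite{HIKN} and in addressable transversal gates \cite{HVWZ}. Random signs are removed by angle doubling \cite{VMC}. Done step by step, doubling takes of order $\log(1/\eps)$ protected measurements, each costing of order $\log(1/\eps)$ qubits. The main new step compresses the whole sequence into a constant number of rounds of linear size. It uses multiplication by a random invertible element, a masking idea from secure computation \cite{BB}, together with the multiplication algorithm of Chudnovsky and Chudnovsky \cite{CC}.

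\section{Graph Codes Built from Probes}

We work in the model of \cite{HR}. The encoded state is prepared perfectly, and then each physical qubit is lost independently with probability $p_L<1/2$. The only operations are destructive single-qubit measurements, whose bases may depend on earlier outcomes and earlier losses.

A \emph{request} is a choice of one basis for each of the $k$ logical qubits. Let $\Pi_s$, $s\in\{0,1\}^k$, be the corresponding product projectors. A code has \emph{effective loss at most $\eps$} if for every request there is a strategy whose POVM on the logical qubits is
\begin{equation}
(1-P_L)\,\Pi_s\quad\text{(outcome $s$)},\qquad P_L\,I\quad\text{(failure)},\qquad P_L\le\eps .
\label{povm}
\end{equation}
Every stabiliser code is a graph code up to single-qubit Clifford gates \cite{Sch}, and these can be absorbed in the measurement bases. It is therefore enough to encode with a Clifford circuit. We write $R(\phi)=\mathrm{diag}(1,e^{i\phi})$ and $\ket{+_\phi}=R(\phi)\ket+$. Logarithms are to base two unless written $\ln$.

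Our building block is a \emph{probe} of a Hermitian Pauli operator $P$ on a register. This is a new qubit, attached by the Clifford isometry
\begin{equation}
\frac{I+P}{2}\otimes\ket0+\frac{I-P}{2}\otimes\ket1=\frac{I\otimes\ket++P\otimes\ket-}{\sqrt2}.
\end{equation}
Measuring the probe in the $Z$ basis measures $P$, and we say that the probe is \emph{read}. Measuring it in the $X$ basis applies $I$ or $P$, according to a uniformly random known outcome, and we say that it is \emph{skipped}.

A \emph{probe circuit} is a fixed sequence of Clifford gates and probes, acting on a register of input qubits and of ancillas in $\ket0$. Its \emph{size} is the number of register qubits and probes. Nothing acts on a probe after it is attached. Measuring the probes in order at the end is thus equivalent to measuring each one as soon as it is created.

We keep the usual Pauli frame: the actual register state is a known Pauli operator times the intended one. Clifford gates preserve this form, and the frame can only flip the outcome of a probe that is read. Skipped probes and Pauli corrections just update the frame. A probe is therefore an optional measurement of $P$, and the frame is needed only to interpret outcomes.

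\subsection{A Self-dual Inner Code}
\label{sec:inner}

We first reduce the loss rate to a small constant by a standard counting argument. Let $n$ be odd and let $C$ be a binary self-dual code with coordinates $0,1,\dots,n$. Encode $\ket z$ as the uniform superposition of $\ket{c_1\dots c_n}$ over $c\in C$ with $c_0=z$. For each $c\in C$ with $c_0=1$, the products of $X$, $Y$ and $Z$ over $\{j\ge1:c_j=1\}$ represent $\bar X$, $\pm\bar Y$ and $\bar Z$. To measure a logical Pauli operator, we measure all $n$ qubits in that basis.

Let $E$ be the set of lost qubits. The measurement succeeds if some such $c$ vanishes on $E$. If none does, then $c_0$ is a linear function of the coordinates in $E$. Equivalently, $C^\perp=C$ contains a word $v$ with $v_0=1$ and support in $E\cup\{0\}$.

For $E=\emptyset$ there is no such word, since all words of $C$ have even weight. For $0<|E|<n$ there are $2^{|E|-1}$ candidates of even weight. Each lies in a uniformly random self-dual code with probability $1/(2^{(n-1)/2}+1)$ \cite[Ch.~19]{MS}. Hence, for every $E$ and every $1\le\lambda\le2$, a random $C$ fails with probability at most $\min(1,2^{|E|-n/2})\le\lambda^{|E|-n/2}$. Averaging over $E$, some $C$ has failure probability
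\begin{equation}
P_{\rm in}\le\left(\frac{1-p_L+\lambda p_L}{\sqrt\lambda}\right)^{n}.
\label{inner}
\end{equation}
For $\lambda=1+\Delta$ the square of the bracket is $1-\Delta^2(3-\Delta)/4\le1-\Delta^2/2$, so $P_{\rm in}\le e^{-n\Delta^2/4}$. We take $n$ to be the least odd integer with $n\ge60/\Delta^2$. Then
\begin{equation}
n\le62/\Delta^2,\qquad P_{\rm in}\le2^{-21}.
\label{innerfixed}
\end{equation}
Whether an inner block fails depends only on its loss pattern.

\subsection{An Outer Code with Selectable Bases}
\label{sec:outer}

Next we store $K$ qubits in one block, so that each can be measured in either $X$ or $Z$, with total failure probability at most $2^{-L}$. Here $L\ge1$ is an integer.

Let $G$ be the least of $16,16^2,\dots$ with $G\ge\max(K,L)$. The Garcia--Stichtenoth tower contains a curve over $\F_{256}$ of genus at most $G$ with at least $15G$ rational points \cite{GS}. Choose distinct rational points $P_\infty$, $A_1,\dots,A_K$ and $B_1,\dots,B_{10G}$. Let $\mathcal V$ and $\mathcal W$ be the spaces of functions with no poles outside $P_\infty$, and with pole order there at most $4G$ and $8G$ respectively. We use three standard facts \cite{Sti}, the last of which follows from the Riemann--Roch theorem:
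\begin{itemize}
\item[(i)] the product of two functions in $\mathcal V$ lies in $\mathcal W$;
\item[(ii)] a function in $\mathcal W$ is determined by its values at any $8G+1$ of the points $B_j$;
\item[(iii)] a function in $\mathcal V$ can take arbitrary prescribed values at any $2G$ of the points $A_i,B_j$.
\end{itemize}

The block has $10G$ \emph{sites}. Site $j$ consists of 16 qubits holding a pair $(f_j,h_j)\in\F_{256}^2$. For $a\in\{0,1\}^K$ we encode, up to normalisation,
\begin{equation}
\ket a\;\longmapsto\sum_{\substack{f\in\mathcal V\\ f(A_i)=a_i\ \forall i}}\ \sum_{\substack{h\in\mathcal W\\ h(A_i)=0\ \forall i}}\ \bigotimes_{j=1}^{10G}\ket{f(B_j),h(B_j)}.
\label{outer}
\end{equation}
By (ii) and (iii) these are uniform superpositions over distinct cosets of a binary subspace, and the coset depends linearly on $a$. So this is a CSS code.

Put $b_i=1$ if qubit $i$ is to be measured in $Z$, and $b_i=0$ if in $X$. By (iii) there is $c\in\mathcal V$ with $c(A_i)=b_i$ for all $i$. At site $j$ we measure the eight bits of $h_j+c(B_j)f_j$, which are $Z$-type Pauli operators. We also measure eight generators of the $X$-type shifts
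\begin{equation}
(f_j,h_j)\longmapsto(f_j+\alpha,\ h_j+c(B_j)\alpha),\qquad\alpha\in\F_{256}.
\label{shift}
\end{equation}
In characteristic two the shifts preserve $h_j+c(B_j)f_j$, so these 16 operators commute.

Let $E$ be any set of at most $G$ sites. The results outside $E$ give every requested logical outcome:
\begin{itemize}
\item Suppose $b_i=1$. By (i), $h+cf\in\mathcal W$, and we know its values at $9G$ or more points. By (ii) they determine $(h+cf)(A_i)=a_i$.
\item Suppose $b_i=0$. By (iii), choose $e\in\mathcal V$ equal to $1$ at $A_i$, and equal to $0$ at the other $A_{i'}$ and at the sites in $E$. Then $ce\in\mathcal W$ vanishes at all of $A_1,\dots,A_K$. So $(f,h)\mapsto(f+e,h+ce)$ acts on (\ref{outer}) as $\bar X_i$. This map is a product of the measured shifts (\ref{shift}) outside $E$.
\end{itemize}
The POVM element of a string of site results is positive, and has zero expectation in all but one of the requested basis states. It is thus a multiple of one $\Pi_s$, and the requested measurement is realised exactly. Moreover, two possible strings with different $s$ differ in more than $G$ sites. We can therefore decode correctly whenever fewer than $G/2$ sites are \emph{faulty}, meaning that their results are missing or wrong.

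It remains to measure a site one qubit at a time. We attach to it a probe for each of the 16 operators and each of the 256 possible values of $c(B_j)$, which makes $2^{12}$ probes. We read the 16 relevant probes and skip the others. Each of these probes is encoded in the inner code. All physical bases are fixed by $b$, so a lost qubit can be regarded as having been measured with its outcome withheld.

By (\ref{innerfixed}), sites are faulty independently with probability at most $2^{-9}$. Even if this probability were $2^{-8}$, the chance of $G/2$ or more faulty sites would be at most
\begin{equation}
\binom{10G}{G/2}\,2^{-8G/2}\le\left(\frac{20e}{256}\right)^{G/2}\le2^{-G}\le2^{-L}.
\label{tail}
\end{equation}
We declare failure when $G/2$ or more sites are missing, an event that depends only on the loss pattern. The block has $O((K+L)/\Delta^2)$ physical qubits.

\subsection{Encoding and Concatenation}
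\label{sec:encoding}

Our code is the output of a probe circuit whose inputs are the $k$ logical qubits. It has two kinds of probes.

\emph{Protected probes} are grouped in advance into \emph{rounds}. A round is a stretch of consecutive probes for which all decisions to read or skip depend only on what was observed before the round. The probes of each round are encoded together in one block of Section~\ref{sec:outer}.

\emph{Bare probes} lie between rounds and are not encoded. Each is a $Z$ probe of a fresh register qubit in $\ket+$, with which it forms a Bell pair. Measuring it in the basis $\ket0\pm e^{-i\phi}\ket1$ prepares $\ket{+_\phi}$ on that qubit, up to the frame, for any $\phi$ we choose. If the probe is lost, the qubit is maximally mixed and uncorrelated with the rest of the register.

Register qubits are never measured directly, so their loss is irrelevant. A probe circuit of size $\sigma$ with $r$ rounds thus gives a graph code with
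\begin{equation}
Q=O\!\left((\sigma+rL)/\Delta^2\right)
\label{compile}
\end{equation}
physical qubits, in which each round fails with probability at most $2^{-L}$. Every round costs at least of order $L$ qubits, so we must keep the number of rounds small.

\subsection{Results for Preannounced Loss}

We first find the smallest size one can hope for. For this bound we let the losses be known in advance, and we allow any encoding and any joint measurement of the surviving qubits. The argument is a quantitative form of the no-cloning bound used in \cite{HR,VBR}.

Let one logical qubit be maximally entangled with a reference qubit. For a set $A$ of physical qubits, let $e_X(A)$ be the least error probability in guessing the reference's $X$ outcome from $A$, and define $e_Z(A)$ likewise. Optimal guesses of $X$ from $A$ and of $Z$ from its complement $A^c$ are given by $\pm1$-valued observables $M$ and $M'$ on these sets. The operators $X\otimes M$ and $Z\otimes M'$ anticommute, so their sum has norm $\sqrt2$. Hence
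\begin{equation}
e_X(A)+e_Z(A^c)\ge1-1/\sqrt2 .
\end{equation}

Let $\mu(A)$ be the probability that $A$ is the set of survivors. A code with effective loss at most $\eps$ guesses either outcome with error at most $\eps/2$, by tossing a coin on failure. Therefore
\begin{equation}
\eps\ge\sum_A\big[\mu(A)e_X(A)+\mu(A^c)e_Z(A^c)\big]\ge\Big(1-\frac1{\sqrt2}\Big)\sum_A\min\{\mu(A),\mu(A^c)\}.
\end{equation}
The corresponding sum of maxima is at most 2, so the Cauchy--Schwarz inequality gives
\begin{equation}
2\sum_A\min\{\mu(A),\mu(A^c)\}\ge\Big(\sum_A\sqrt{\mu(A)\mu(A^c)}\Big)^2=\big(4p_L(1-p_L)\big)^Q=(1-\Delta^2)^Q .
\end{equation}
Using $(1-1/\sqrt2)/2>1/7$ and $-\ln(1-\Delta^2)\le\Delta^2/(1-\Delta^2)$, we obtain the following.

\begin{result}
\label{res:lower}
Let $0<p_L<1/2$. If a code on $Q$ qubits allows each of $\bar X$ and $\bar Z$ to be measured with failure probability at most $\eps$, even under preannounced loss, then
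\begin{equation}
\eps\ge\frac17(1-\Delta^2)^Q,\qquad\text{and so}\qquad Q\ge\frac{4p_L(1-p_L)}{\Delta^2}\,\ln\frac1{7\eps}.
\label{lower}
\end{equation}
\end{result}

\subsection{Results for Non-preannounced Loss}

This order can be attained with single-qubit measurements, in every basis, and without advance knowledge of the losses.

\begin{result}
\label{res:main}
For all $k\ge1$, $p_L<1/2$ and $0<\eps\le1/2$, there is a graph code with $k$ logical qubits that has effective loss at most $\eps$ under non-preannounced loss. Its size is given by (\ref{main}), with an absolute implied constant.
\end{result}

Fix any $p_0>0$. For $k=1$, Results~\ref{res:lower} and \ref{res:main} show that the least possible size is
\begin{equation}
Q=\Theta\!\left(\frac{\log(1/\eps)}{(1-2p_L)^2}\right),
\end{equation}
uniformly over $p_0\le p_L<1/2$ and $\eps\le1/10$. The rest of this section proves Result~\ref{res:main}. We describe the probe circuit as if no round failed, and add up the failure probabilities at the end.

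\subsubsection{Routing, gates and multiplication}
\label{sec:tools}

\paragraph{Routing.}
If qubit $v$ is in $\ket0$, measuring $X_uX_v$ and then $Z_u$ moves the state of $u$ to $v$, up to a known Pauli operator. For every $N$ there is a directed acyclic graph with $N$ sources, $N$ sinks and $O(N)$ edges, in which any set of sources is joined by vertex-disjoint paths to any equally large set of sinks. Such a graph is called a superconcentrator \cite{Val,Pip}.

Place the qubits to be routed at the sources, and a fresh qubit at every other vertex. Attach the two probes above for each edge $(u,v)$, in topological order of $u$. Read the probes along the chosen paths and skip the rest. In one round of size $O(N)$, this moves any chosen subset of the qubits to prescribed sinks, in some known order. The other qubits are undisturbed.

\paragraph{Gates.}
Take an ancilla $a$ in $\ket{+_\phi}$, and measure $P\otimes Z_a$ and then $X_a$. Up to a phase and a known power of $P$, this applies $e^{-i\phi P/2}$ if the first outcome is $+1$, and $e^{+i\phi P/2}$ otherwise. For $\phi=\pi/2$ the ancilla is a stabiliser state, and the two cases differ only by $P$ and a phase. Two probes thus give an \emph{optional quarter turn} $e^{\pm i\pi P/4}$, with the sign of our choice.

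To apply $M$ parallel gates $T=R(\pi/4)$, we measure $3(M+L)$ bare probes at angle $\pi/4$ and declare failure if fewer than $M$ survive. Since
\begin{equation}
p_L+\frac{1-p_L}2\le\frac34<2^{-1/3},
\label{third}
\end{equation}
Markov's inequality for $2^{-(\text{number of survivors})}$ bounds the failure probability by $2^M2^{-(M+L)}=2^{-L}$. In one round we route $M$ of the prepared states to fixed positions and use them as above with $P=Z$. In a second round, optional quarter turns convert each $T^{-1}$ into $T$. A layer of $T$ gates thus takes two rounds and size $O(M+L)$. A Toffoli gate is an exact product of Clifford gates and seven $T$ gates \cite{NC}. So $M$ parallel Toffoli gates take $O(1)$ rounds and size $O(M+L)$.

\paragraph{Multiplication.}
Multiplication in $\F_{2^m}$ has bilinear complexity $O(m)$ over $\F_2$ \cite{CC,BP}. This means that there are $\F_2$-linear forms $\alpha_i,\beta_i$ and constants $\gamma_i$ such that
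\begin{equation}
uy=\sum_{i=1}^{\rho}\alpha_i(u)\,\beta_i(y)\,\gamma_i,\qquad\rho=O(m).
\label{bilinear}
\end{equation}
The same holds in the ring $\F_2[t]/(t^m)$, because the product of two polynomials of degree less than $m$ can be read off linearly from their product in $\F_{2^{2m}}$.

To perform $\ket{u,y,0}\mapsto\ket{u,y,uy}$, compute the $2\rho$ forms into ancillas with $C_X$ gates. Compute their $\rho$ products with parallel Toffoli gates, and add the terms of (\ref{bilinear}) to the output with $C_X$ gates. Then uncompute the ancillas. Since fixed Clifford gates are part of the encoding, $N$ such multiplications in parallel take $O(1)$ rounds and size $O(Nm+L)$.

\subsubsection{Measurement strategy for one rotation}

We wish to apply $R(\theta)$ to a data qubit with basis label $z$. Let an ancilla with label $x$ be in $\ket{+_\phi}$. As above, learning $y=x\oplus z$ rotates the data by $\phi$ if $y=0$, and by $-\phi$ if $y=1$. With the angles $-\theta,-2\theta,-4\theta,\dots$, the total rotation is $\theta$ provided we stop at the first $y=1$ \cite{VMC}.

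We must therefore find the first nonzero bit of a string $y$ without learning anything about the later bits. Regard $y$ as the polynomial $\sum_jy_jt^j$ modulo $t^m$, and multiply it by a uniformly random invertible polynomial $u$. The product has its first nonzero coefficient in the same place as $y$, and is otherwise uniformly random. Strategy~\ref{alg} does this coherently. All its optional measurements are protected probes.

\begin{algorithm}[ht]
\caption{for a rotation $R(\theta)$, with ancillas $x_0,\dots,x_{m-1}$}
\label{alg}
\begin{algorithmic}[1]
\STATE For $j=0,\dots,m-1$ in turn, use a bare probe to try to prepare $x_j$ in $\ket{+_{\phi_j}}$. Here $\phi_j=-2^{r_j}\theta$, and $r_j$ is the number of earlier successes. Let $S$ be the set of successes.
\STATE For $j\notin S$, measure $x_j$ in $X$ and correct it to $\ket+$. Apply $C_X$ from the data to every $x_j$. For $j\notin S$, measure $x_j$ in $Z$ and correct it to $\ket0$. Call the resulting contents $y$.
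\STATE Prepare the uniform superposition of all $u\in\F_2[t]/(t^m)$ with constant coefficient 1. Compute $w=uy$ in a new register and measure it in $Z$. Let $\nu$ be the index of the first nonzero coefficient of $w$, with $\nu=m$ if $w=0$.
\STATE Apply $C_X$ from the data to every $x_j$ again. Measure $x_j$ in $Z$ if $j\in S$ and $j>\nu$. Measure all other $x_j$, and all qubits of $u$, in $X$.
\STATE Return HIT if $w\ne0$, and MISS otherwise.
\end{algorithmic}
\end{algorithm}

Let the data be $\sum_z\psi_z\ket z$, where the $\psi_z$ may be vectors describing other systems. After step 2 the state is
\begin{equation}
2^{-|S|/2}\sum_z\psi_z\ket z\sum_{y:\ \mathrm{supp}(y)\subseteq S}\exp\Big(i\sum_{j\in S}\phi_j\,(y_j\oplus z)\Big)\ket y .
\label{state}
\end{equation}
Since $u$ is invertible, a miss occurs exactly when $y=0$. Given $S$, this has probability $2^{-|S|}$. Averaging over $S$ and using (\ref{third}),
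\begin{equation}
\Pr(\text{miss})=\Big(p_L+\frac{1-p_L}{2}\Big)^m\le2^{-m/3}.
\label{miss}
\end{equation}

Suppose that $w\ne0$. Then $\nu\in S$, and the strings remaining in (\ref{state}) are exactly those with $y_j=0$ for $j<\nu$ and $y_\nu=1$. For each of them, $uy=w$ is equivalent to
\begin{equation}
u\equiv(w/t^\nu)\,(y/t^\nu)^{-1}\pmod{t^{m-\nu}}.
\label{unit}
\end{equation}
This fixes the lowest $m-\nu$ coefficients of $u$. The highest $\nu$ coefficients remain in $\ket+^{\otimes\nu}$, whatever $y$ is.

The $Z$ measurements of step 4 fix $x_j=y_j\oplus z$ for all $j\in S$ with $j>\nu$. For each value of $z$, exactly one $y$ now remains. Apart from $\psi_z$, the two amplitudes have equal modulus. The terms with $j>\nu$ in (\ref{state}) contribute a common phase. The other terms contribute
\begin{equation}
\sum_{j\in S,\ j<\nu}\phi_j\,z+\phi_\nu(1-z)=\phi_\nu+z\big[-(2^{r_\nu}-1)\theta+2^{r_\nu}\theta\big]=\phi_\nu+z\theta .
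\end{equation}
The state is therefore proportional to $\sum_ze^{iz\theta}\psi_z\ket z\ket{\xi_z}\ket+^{\otimes\nu}$. The bit string $\xi_z$ lists the unmeasured $x_j$ and the coefficients fixed by (\ref{unit}), and both $\xi_0$ and $\xi_1$ can be computed from the record. Measuring these qubits in $X$, with outcome string $o$, gives the relative sign $(-1)^{o\cdot(\xi_0\oplus\xi_1)}$. This sign is known and goes into the frame. A hit thus applies exactly $R(\theta)$.

If $w=0$, then $u$ is unentangled, and every $x_j$ equals $z$ in step 4. The data is rotated by $\sum_{j\in S}\phi_j=-(2^{|S|}-1)\theta$, up to the frame. A miss thus leaves the data intact, with the known angle $2^{|S|}\theta$ still to be applied.

In both cases each record acts on the data as a multiple of a unitary. Hence the records of parallel runs on different qubits are independent of each other and of the data. Running the strategy on $N$ qubits in parallel, with shared rounds, takes $O(1)$ rounds and size $O(Nm+L)$.

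\subsubsection{Measurement strategy for $k$ qubits}

Pad $k$ to a power of two. To rotate every logical qubit by its own angle, we use stages with $N=k,k/2,\dots,1$ slots. Initially the logical qubits fill the $k$ slots of the first stage. The stage with $N$ slots runs Strategy~\ref{alg} on all of them, with
\begin{equation}
m=6\,\lceil1+L/N\rceil .
\end{equation}
An empty slot holds $\ket0$ and its result is ignored. Qubits that hit stay where they are. Qubits that miss are routed to the next stage, where their remaining angle is attempted.

We declare failure if more than $N/2$ qubits miss. In the last stage this means any miss. By (\ref{miss}) and a union bound over subsets of slots, the probability is at most
\begin{equation}
2^N\,2^{-mN/6}\le2^{-L}.
\end{equation}
Since $Nm\le12N+6L$, the stage has size $O(N+L)$. After the last stage, one more routing step collects the logical qubits from the $2k-1$ slots into $k$ fixed positions, in a known order. The whole pass takes $O(\log2k)$ rounds and has size $O(k+L\log2k)$.

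We make two passes, each followed by Hadamard gates on all $k$ positions, and finally read a $Z$ probe on each position. A qubit assigned the angles $\alpha$ and $\beta$ undergoes $U=HR(\beta)HR(\alpha)$, so the observable measured is
\begin{equation}
U^\dagger ZU=\cos\beta\,Z+\sin\beta\,(\sin\alpha\,X+\cos\alpha\,Y).
\end{equation}
This covers every basis. The angles enter only through the bases of bare probes, so the code does not depend on the request.

Failure can be declared by a round, by a layer of $T$ gates, or by a stage. The number $J$ of these occasions is $O(\log2k)$ and does not depend on $L$. Until the first failure the process is exactly the one analysed above, so $P_L\le J\,2^{-L}$. Failure is determined by losses and misses, whose probabilities do not depend on the input. Without failure the measurement is exact. The POVM therefore has the form (\ref{povm}).

Take $L=\lceil\log(J/\eps)\rceil$. By (\ref{compile}), $Q=O((k+L\log2k)/\Delta^2)$. Since $\log J\cdot\log2k=O(k)$, this is (\ref{main}), and Result~\ref{res:main} is proved.

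\section{Universal Computation under Loss}

Consider a one-way computation on a graph state with $V$ vertices. Suppose the vertices are divided in advance into $D$ layers, so that the bases in each layer depend only on outcomes from earlier layers. The columns of the universal brickwork state \cite{BFK} are an example.

Encode each layer as one block of Result~\ref{res:main}, with effective loss at most $\eps/D$. The encoded state is again a graph state up to local Clifford gates, and it does not depend on the measurement angles. We measure the blocks in order. By (\ref{povm}), the computation fails with probability at most $\eps$. Conditioned on success, its output distribution is exactly the ideal one. No gate synthesis is involved.

\subsection{Overhead}

Let $\bar k=V/D$ be the mean width of a layer. Summing (\ref{main}) over the layers and using the concavity of the logarithm, the number of physical qubits per vertex is
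\begin{equation}
\frac{Q_{\rm total}}{V}=O\!\left(\frac1{\Delta^2}\left[1+\frac{\log(2\bar k)}{\bar k}\,\log\frac D\eps\right]\right).
\end{equation}
This is $O(1/\Delta^2)$ once $\bar k/\log(2\bar k)\ge\log(D/\eps)$. In particular, a computation of width $k$ and depth polynomial in $k$ runs at constant overhead for every fixed $p_L<1/2$, with failure probability $2^{-\Omega(k/\log k)}$.

Constant overhead is impossible if each vertex has its own copy of a code and all logical measurements must succeed, as in \cite{HR,VBR}. By (\ref{lower}), one of $\bar X$ and $\bar Z$ fails with probability at least $(1-\Delta^2)^Q/7$. For $V$ independent measurements in that basis all to succeed with probability $1/2$, one needs $Q=\Omega(\log V)$ at any fixed $p_L>0$.

\subsection{A Variant for Pauli Errors}

Bare probes are exposed to unknown errors, as are the output qubits in \cite{VBR,BPP}. For a single logical qubit they can be removed at the same order of overhead, if we accept a non-stabiliser encoding and an angle accurate to $\eps$. We use the finite field phase states of Kim \cite{Kim}; see also \cite{KL,EKL}.

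Let $g$ generate the multiplicative group of $\F_{2^m}$. Put $\theta_j=2\pi j/(2^m-1)$ and $\chi(g^j)=e^{i\theta_j}$. Begin the encoding with
\begin{equation}
\ket z\longmapsto\frac1{\sqrt{2^m-1}}\sum_{x\ne0}\chi(x)\,\ket z\ket x\ket{zx}.
\end{equation}
To select the angle $\theta_j$, put $a=g^j$ and apply $(x,y)\mapsto(x+(a+1)y,\ y)$ to the last two registers. The middle register now holds $a^zx$. Measuring it in $Z$, with outcome $w$, leaves the phase $\chi(w)e^{-iz\theta_j}$, and leaves $zw/a$ in the last register. Measuring that register in $X$ adds a known sign. The data has then undergone $R(-\theta_j)$, and measuring it in $X$ measures $\cos\theta_j\,X+\sin\theta_j\,Y$ on the input.

By (\ref{bilinear}), the linear map is the product of the gates $x\mapsto x+\beta_i(y)\gamma_i$ over those $i$ with $\alpha_i(a+1)=1$. Each such gate equals $\exp[i\pi(I-P)(I-P')/4]$, where $P=(-1)^{\beta_i(y)}$ and $P'$ shifts $x$ by $\gamma_i$. Up to a phase it is a product of three quarter turns, about $P$, $P'$ and $PP'$, and these can be made optional as in Section~\ref{sec:tools}. One further probe on the data allows a logical $Z$ measurement instead. All choices depend on the request alone, so the whole procedure is a single round of $O(m)$ protected probes.

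Suppose now that each physical outcome is also flipped, independently, with probability at most $2^{-27}\Delta^2$. This covers independent Pauli errors of that strength. By (\ref{innerfixed}), a site suffers a flip with probability at most $2^{12}\cdot62\cdot2^{-27}<2^{-9}$. It is then faulty with probability at most $2^{-8}$, and (\ref{tail}) still applies. Choosing the least $m$ and $L$ with $\pi/(2^m-1)\le\eps$ and $2^{-L}\le\eps$ gives the following.

\begin{result}
For $p_L<1/2$ and $0<\eps\le1/2$, there is a non-stabiliser encoding of one qubit in $O(\log(1/\eps)/\Delta^2)$ qubits with the following property. Non-adaptive single-qubit $X$ and $Z$ measurements implement a logical $Z$ measurement, or any equatorial measurement to within an angle $\eps$. Under loss and the flips above, decoding is correct except with probability $\eps$.
\end{result}

\subsection{Comparison with Trees and Pentagons}

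Consider a tree with branching parameters $b_0,b_1,\dots$. The strategy of \cite{VBR} fails if all $b_0$ first-level qubits are lost. It also fails if one of them is lost together with its $b_1$ children. Hence $\eps\ge p_L^{b_0}$ and $\eps\ge p_L^{1+b_1}$, and for every choice of branching parameters
\begin{equation}
Q\ge b_0(1+b_1)\ge\left(\frac{\ln\eps}{\ln p_L}\right)^2 .
\end{equation}

In the five qubit code, any three qubits hold the whole logical qubit. After $N$ concatenations, losing a particular set of $3^N$ qubits is therefore fatal for any strategy. This gives $\eps\ge p_L^{3^N}$ and $Q=5^N\ge(\ln\eps/\ln p_L)^{\log_35}$. The same argument gives an exponent larger than one for the self-concatenation of any fixed code that corrects one loss. Table~\ref{tab:scaling} collects these bounds.

\begin{table}[ht]
\caption{Physical qubits per logical qubit as $\eps\to0$, at a fixed nonzero rate of non-preannounced loss below threshold. Here $\ell=\log(1/\eps)$.}
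\label{tab:scaling}
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Code & Threshold & Logical bases & Overhead\\
\hline\hline
Pentagons \cite{HR} & $\approx23\%$ & Pauli & $\Omega(\ell^{1.46})$\\
Trees \cite{VBR} & $50\%$ & equatorial, random sign & $\Omega(\ell^2)$\\
This work, $k=1$ & $50\%$ & all, exact & $\Theta(\ell)$\\
This work, $k\ge\ell\log\ell$ & $50\%$ & all, exact & $\Theta(1)$\\
\hline
\end{tabular}
\end{table}

This comparison is asymptotic. Our outer code alone spends more than $4\times10^4$ inner blocks per protected probe, so for arbitrary bases the earlier codes remain smaller at practical values of $\eps$. For Pauli measurements, which is the task treated in \cite{HR}, the inner code suffices and is already much smaller than the pentagons. Table~\ref{tab:pauli} evaluates (\ref{inner}) at $\lambda=\min\{2,(1-p_L)/p_L\}$.

\begin{table}[ht]
\caption{Physical qubits used for logical Pauli measurements with failure probability at most $10^{-8}$ under non-preannounced loss. The first row is taken from the results of \cite{HR}.}
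\label{tab:pauli}
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
 & $p_L=0.1$ & $p_L=0.2$ & $p_L=0.3$ & $p_L=0.4$\\
\hline\hline
Pentagons & 3125 & $>3125$ & above threshold & above threshold\\
Self-dual code & 75 & 113 & 219 & 903\\
\hline
\end{tabular}
\end{table}

\section{Conclusions and Outlook}

Protecting an arbitrary single-qubit measurement against loss costs $\Theta(\log(1/\eps)/(1-2p_L)^2)$ qubits, for $p_L$ bounded away from zero. Advance knowledge of the losses, joint measurements and a restriction to Pauli bases can together save at most a constant factor. For wide computations the overhead is constant at every loss rate below $50\%$.

As in \cite{HR}, the encoded graph state is assumed to be prepared without error, and its graph may be dense. Our results thus concern a different setting from constant-overhead fault tolerance with noisy gates \cite{Got}.

Three questions remain open. For $k$ of order $\log(1/\eps)$, the bound (\ref{main}) exceeds the lower bound $\Omega(k+\log(1/\eps))$ by a factor $\log\log(1/\eps)$, and we do not know which is closer to the truth. For large $k$ our rate is of order $\Delta^2$, whereas the quantum capacity of the erasure channel is $\Delta$ \cite{BDS}, and it is unclear whether single-qubit measurements force this gap. Finally, a much smaller outer code would be needed to make the construction useful in experiments.

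\end{document}
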